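\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\def\eps{\varepsilon}
\def\proof{\noindent{\bf Proof }}
\def\qed{~~\vrule height8pt width4pt depth0pt}

\title{The asymptotic number of closed lambda terms\\ and the distribution of their abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ and $B_n$ be the numbers of closed $\lambda$-terms of size $n$ when variables have size 0 and size 1, respectively. The known upper and lower bounds for these sequences differ by exponential factors. We find an asymptotic equivalent for each of them. For example,
\[
A_n\sim \frac{8}{(2\pi e^2)^{1/4}}\,\frac{N^{1/4}}{(\ln n)^2}\left(\frac{4N}{e}\right)^n e^N,
\qquad\text{where } N\ln(4\sqrt e\,N)=n.
\]
The constant in the formula for $B_n$ is defined by an infinite nested radical. We obtain the corresponding formulas for closed normal forms, and we show that in all four families the number of abstractions is asymptotically normal.
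\end{abstract}

\section{Introduction}

Two subjects meet in this paper. One is the quantitative study of the $\lambda$-calculus \cite{BGG,BGGJ,David,GL,Les}. The other is the analysis of quadratic recursions with fast growing solutions, such as those which count maps of unrestricted genus \cite{Gao}. A bijection between linear $\lambda$-terms and cubic maps already links the two \cite{BGJ}. Here we carry a method over from maps to unrestricted terms.

A {\em term in context $m$} is one of $m$ {\em variables}, or an {\em abstraction} $\lambda.T$ of a term $T$ in context $m+1$, or an {\em application} $T_1T_2$ of two terms in context $m$. The terms in context 0 are the {\em closed} $\lambda$-terms, taken up to renaming of bound variables. A term is a {\em normal form} if it has no subterm $(\lambda.T_1)T_2$. Each abstraction and each application contributes 1 to the size. We write $A_n$ for the number of closed terms of size $n$ when variables contribute 0, as in \cite{David,GL}, and $B_n$ for this number when each occurrence of a variable contributes 1, as in \cite{BGG,BGGJ}. The corresponding numbers of closed normal forms are $A_n^*$ and $B_n^*$. The definitions translate into the following well-known recursion (compare \cite{GL,Les}).

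\begin{prop}\label{prop1}
Let $L_m$ be the generating function of all terms $(p=0)$ or of normal forms $(p=1)$ in context $m$, where $x$ marks occurrences of variables and $w$ marks abstractions. Then
\begin{align}\label{eq:rec}
L_m=mx+b_m+(L_m-pb_m)L_m,\qquad b_m:=wL_{m+1}.
\end{align}
\end{prop}

The resulting series in the size have radius of convergence zero, and the asymptotic behavior of their coefficients has remained open; see \cite[Section~5]{BGGJ} and \cite{GL}. David et al.\ \cite{David} proved that, for every small $\eps>0$ and large $n$,
\[
\left(\frac{(4-\eps)n}{\ln n}\right)^{n-n/\ln n}\le A_n\le
\left(\frac{(12+\eps)n}{\ln n}\right)^{n-n/(3\ln n)},
\]
and that almost all of these terms have between $n/(3\ln n)$ and $3n/\ln n$ abstractions. The bounds of Bodini, Gardy, Gittenberger and Jacquot \cite[Theorem~3]{BGGJ} give
\[
\left(\frac{(4-\eps)n}{e\ln n}\right)^{n/2}\le B_n\le \left(\frac{(9+\eps)n}{e\ln n}\right)^{n/2}.
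\]
Asymptotic equivalents are known for restricted families. These include terms of bounded unary height \cite{BGG,BGGG}, terms in which every abstraction binds the same number of variables \cite{BGGJ,BGJ}, and, very recently, terms in which that number is bounded \cite{Bod}. They are also known when the size of a variable grows linearly with its de Bruijn index, in which case the generating function converges \cite{BGiG}.

Our starting point is Gao's treatment of the Goulden--Jackson recursion for cubic maps \cite{Gao}. He divides the genus polynomial by its expected order of growth and proves an a priori bound. The quadratic recursion then becomes a linear one with summable errors, so the quotient converges, and the limit yields both an enumeration formula and a limit law. We apply this idea with the context $m$, rather than the size, as the running index. The quantity to which we apply it is the jump of $L_m$ across the positive real axis. Two other ingredients are borrowed. Truncating (\ref{eq:rec}) to a finite nested radical comes from \cite{BGG,BGGG}. Recovering the coefficients of a divergent series from a jump is the dispersion technique of Bender and Wu \cite{BW}.

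Section~2 constructs the function $K$ which supplies our constants, and ends with the main theorems. In Section~3 we express the abstraction polynomial as an integral, estimate the integrand, and deduce the theorems. Section~4 lists some remaining questions.

\section{The results}

Let $Q=\{u\in{\mathbb C}:\Re u\ge0,\ \Im u\ge 0\}$. Each point of the closed upper half-plane has exactly one square root in $Q$, and this root varies continuously. For $u,v\in Q$ we have $|u+v|\ge\max(|u|,|u-v|)$, so
\begin{align}\label{eq:Q}
|u|\,|u-v|\le |u^2-v^2|,\qquad |u-v|\le |u^2-v^2|^{1/2}.
\end{align}
For $\tau\in{\mathbb R}$ and $0<\eta\le2$, put $R_0(\tau)=0$ and $R_{j+1}(\tau)=\sqrt{\tau+\eta R_j(\tau-1)}\in Q$. For $\tau\ge0$, put
\[
\Phi(\tau)=\frac{(\eta/2)^{\tau}}{\sqrt{\Gamma(\tau+1)}}\,e^{-\eta\sqrt\tau}.
\]
Then, for $\tau\ge2$,
\begin{align}\label{eq:Phi}
\frac{\Phi(\tau)}{\Phi(\tau-1)}=\frac{\eta}{2\sqrt\tau}\exp\left(-\frac{\eta}{2\sqrt\tau}+O(\eta\tau^{-3/2})\right).
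\end{align}

\begin{prop}\label{prop2}
\begin{itemize}
\item[(a)] The limit
\[
R(\tau)=\lim_{j\to\infty}R_j(\tau)=\sqrt{\tau+\eta\sqrt{\tau-1+\eta\sqrt{\tau-2+\cdots}}}
\]
exists and is continuous in $(\tau,\eta)$. On each coset of ${\mathbb Z}$, it is the only $Q$-valued solution of $R(\tau)^2=\tau+\eta R(\tau-1)$ which is $O(1+\sqrt{|\tau|})$.
\item[(b)] The limit
\[
P(\tau,\eta)=\lim_{j\to\infty}\frac{\Im R(\tau+j)}{\Phi(\tau+j)}\qquad(j\in{\mathbb Z})
\]
exists. It is positive, continuous in $(\tau,\eta)$, and has period $1$ in $\tau$.
\end{itemize}
\end{prop}
\proof Iterating $|R_{j+1}(\tau)|\le \sqrt{|\tau|}+1+|R_j(\tau-1)|/2$ gives $R_j(\tau)=O(1+\sqrt{|\tau|})$, uniformly in $j$ and $\eta$. Hence there is a constant $T$ such that $|R_{j+1}(\tau)|^2\ge|\tau|-2|R_j(\tau-1)|\ge16$ for $\tau\le -T$. For these $\tau$, (\ref{eq:Q}) gives
\[
|R_{j+1}(\tau)-R_j(\tau)|\le\tfrac12|R_j(\tau-1)-R_{j-1}(\tau-1)|,
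\]
so $R_j$ converges locally uniformly in $(\tau,\eta)$. Continuity of the square root extends this to all $\tau$. The same contraction shows that two solutions as in (a) agree for all sufficiently negative $\tau$, and therefore everywhere.

For part (b), let $\tau$ be large. Three successive substitutions into the recursion give
\begin{align*}
R(\tau)&=\sqrt\tau+O(\eta),\\
R(\tau)&=\sqrt\tau+\eta/2+O(\eta\tau^{-1/2}),\\
R(\tau)^2&=\tau+\eta\sqrt\tau+\eta^2/2+O(\eta\tau^{-1/2}).
\end{align*}
Thus
\begin{align}\label{eq:Rasy}
R(\tau)=\sqrt\tau\exp\left(\frac{\eta}{2\sqrt\tau}+O(\eta\tau^{-3/2})\right).
\end{align}
The imaginary part of the recursion reads
\[
2\,\Re R(\tau)\,\Im R(\tau)=\eta\,\Im R(\tau-1).
\]
For very negative $\tau$ we have $\Re(R(\tau)^2)<0$, so $\Im R(\tau)>0$. The last identity extends this positivity to all $\tau$. Together with (\ref{eq:Phi}) and (\ref{eq:Rasy}), it also shows that $\ln(\Im R/\Phi)$ changes by $O(\tau^{-3/2})$ from $\tau-1$ to $\tau$. These changes are summable, which proves (b) and gives
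\begin{align}\label{eq:P}
\Im R(\tau)=P(\tau,\eta)\Phi(\tau)\left(1+O(\tau^{-1/2})\right).\qed
\end{align}

We can now define the positive continuous function
\[
K(\eta)=\int_0^1P(\tau,\eta)\,d\tau .
\]
For $\gamma>0$, let $N_\gamma$ be the positive solution of $N\ln(\gamma N)=n$. Note that $N_\gamma\sim n/\ln n$. We shall prove the following two theorems.

\begin{thm}\label{thm1}
As $n\to\infty$, the following formulas hold.
\begin{itemize}
\item[(a)] With $N=N_{4\sqrt e}$,
\[
A_n\sim \frac{8}{(2\pi e^2)^{1/4}}\,\frac{N^{1/4}}{(\ln n)^2}\left(\frac{4N}{e}\right)^n e^N.
\]
\item[(b)] With $N=N_4$,
\[
B_n\sim \frac{e^{3/16}K(1)}{2^{1/8}\pi^{3/4}}\,\frac{N^{-3/16}}{\sqrt n}\left(\frac{4N}{e}\right)^{n/2}
\exp\left(\frac N2+\frac{n}{2\sqrt N}-\sqrt N\right).
\]
\item[(c)] With $N=N_8$,
\[
A_n^*\sim \frac{8}{\pi^{1/4}e^{3/8}}\,\frac{1}{(\ln n)^2}\left(\frac{4N}{e}\right)^n e^N.
\]
\item[(d)] With $N=N_{16/e}$,
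\[
B_n^*\sim \frac{2^{7/16}K(1/2)}{\pi^{3/4}}\,\frac{N^{-13/64}}{\sqrt n}\left(\frac{4N}{e}\right)^{n/2}
\exp\left(\frac N2+\frac{n}{4\sqrt N}-\frac{\sqrt N}{2}\right).
\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
In each of the four cases of Theorem~\ref{thm1}, let $X_n$ be the number of abstractions in a uniformly random term of size $n$ from the family. With the same $N$ as there, set
\[
(\mu_n,v_n)=\begin{cases}
\left(N,\ n/(\ln n)^2\right)&\text{in cases (a) and (c)},\\[2pt]
\left(N+\frac{n-3N}{2\sqrt N},\ 2n/(\ln n)^2\right)&\text{in case (b)},\\[2pt]
\left(N+\frac{n-3N}{4\sqrt N},\ 2n/(\ln n)^2\right)&\text{in case (d)}.
\end{cases}
\]
Then $(X_n-\mu_n)/\sqrt{v_n}$ converges to the standard normal law, in distribution and with all moments.
\end{thm}

\section{Proofs of Theorems 1 and 2}

We treat the four families together. Let variables have size $a-1$, where $a\in\{1,2\}$, and let $p\in\{0,1\}$ be as in Proposition~\ref{prop1}. Put
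\[
x=z^a,\qquad w=yz,\qquad 1/2\le y\le2.
\]
A term has one more variable occurrence than it has applications. Therefore the {\em abstraction polynomial}
\[
F_n(y):=[z^{n+1}]L_0
\]
counts the closed terms of size $n$ in the family, with $y$ marking abstractions. From now on $n$ is large, and estimates are uniform in $y$ and in the other variables over their stated ranges. Define
\[
\kappa=1-\frac p2,\qquad h=h(z)=\frac{1-2\kappa w}{4x},\qquad z_0=n^{-9/(10a)},\qquad h_0=h(z_0)\sim\frac{n^{9/10}}4 .
\]
The function $h$ decreases on $(0,z_0]$. For integers $h_0<H\le n$, let $r_H\in(0,z_0)$ satisfy $h(r_H)=H$.

Let $L_m^H$, $0\le m\le H$, count the terms which have no subterm in a context larger than $H$. These series satisfy (\ref{eq:rec}) with $L^H_{H+1}=0$, and we omit the superscript when $H$ is understood. Since $L_0^0=0$,
\begin{align}\label{eq:sum}
F_n(y)=[z^{n+1}]L_0^n=\sum_{H=1}^n[z^{n+1}]D_H,\qquad D_H:=L_0^H-L_0^{H-1}.
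\end{align}
In terms of $S_m:=1+pb_m-2L_m$, recursion (\ref{eq:rec}) is
\begin{align}\label{eq:S}
S_m^2=\Delta_m:=1-4mx-4\kappa b_m+pb_m^2.
\end{align}
Let $L$ and $\tilde L$ be two solutions of (\ref{eq:rec}), and write $\langle\cdot\rangle$ for the average of a quantity over the two. Subtracting their recursions gives the linear relation
\begin{align}\label{eq:lin}
L_m-\tilde L_m=f_m\,(L_{m+1}-\tilde L_{m+1}),\qquad f_m:=\frac{w(1-p\langle L_m\rangle)}{\langle S_m\rangle},
\end{align}
whenever $\langle S_m\rangle\ne0$. In particular, the pair $L^H,L^{H-1}$ gives
\begin{align}\label{eq:D}
D_H=L_H^H\prod_{m=0}^{H-1}f_m .
\end{align}

Our first task is to continue the truncated series beyond their disks of convergence. Let
\[
\Omega=\{z:0<|z|\le z_0,\ 0\le\arg z\le\pi/(2a)\}.
\]

\begin{lemma}\label{Lem1}
Let $0\le m\le H\le n$.
\begin{itemize}
\item[(a)] If $0<z\le z_0$ and $h\ge H$, then the series $L_m^H$ converges at $z$, with $L_m\le1/2$ and $S_m\ge2\sqrt{x(h-m)}$.
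\item[(b)] $L_m^H$ extends to a continuous function on $\Omega$ which is analytic in the interior. On $\Omega$,
\[
|L_m|\le2+\sqrt{m|x|},\qquad b_m=o(1),\qquad \Re S_m\ge0 .
\]
For real $z\in\Omega$, we also have $\Im S_m\le0$.
\end{itemize}
\end{lemma}
\proof Both parts use downward induction on $m$. For (a), the series $L_m-b_m$ is the increasing limit of the iterates, starting from 0, of
\[
M\mapsto mx+(M+(1-p)b_m)(M+b_m).
\]
If $b_m\le w/2$ and $m\le h$, this map sends $[0,(1-w)/2]$ into itself. Hence $L_m\le1/2$ and $S_m\ge0$, and (\ref{eq:S}) gives $S_m^2\ge4x(h-m)$.

For (b), first let $\arg z>0$. Define $L_m=(1+pb_m-S_m)/2$, where $S_m$ is the principal square root of $\Delta_m$. The bound on $L_{m+1}$ gives $b_m=O(n^{-2/5})$, and the bound on $L_m$ then follows from (\ref{eq:S}).

Put $\mu=m|x|$. If $\mu<1/8$, then $\Re\Delta_m>1/3$. We claim that $\Im\Delta_m<0$ and $\Im L_m\ge0$ if $\mu\ge1/8$. In that case $\Im L_{m+1}\ge0$ by induction, so there is an absolute constant $C$ with
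\[
\Im b_m\ge y\,\Re L_{m+1}\,\Im z\ge-C\sqrt\mu\,\Im z .
\]
Also $m\,\Im x\ge\mu\,\Im z/|z|$ on $\Omega$, and $1\le4\kappa-2p\Re b_m\le4$. As $|z|$ is small,
\[
-\Im\Delta_m=4m\,\Im x+(4\kappa-2p\Re b_m)\Im b_m\ge3\mu\,\Im z/|z|>0.
\]
Since $|S_m|=O(\sqrt\mu)$, the quantity $-\Im S_m=-\Im\Delta_m/(2\Re S_m)$ is at least a positive constant times $\sqrt\mu\,\Im z/|z|$. Thus $2\Im L_m=p\Im b_m-\Im S_m>0$, as claimed.

Consequently $\Delta_m$ avoids $(-\infty,0]$, and $L_m$ is analytic in the interior of $\Omega$. It agrees with the power series near 0. The square root extends continuously to the closure of $\{\Im\Delta<0\}\cup\{\Re\Delta>1/3\}$, so $L_m$ extends continuously to $\arg z=0$. For real $z$, the inequality $\Im L_{m+1}\ge0$ implies in turn $\Im\Delta_m\le0$, $\Im S_m\le0$ and $\Im L_m\ge0$. \qed

\medskip

At real $z$, the value $L_m^H(z)$ will always mean the one given by Lemma~\ref{Lem1}(b).

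\begin{lemma}\label{Lem2}
We have
\[
F_n(y)=\frac1\pi\int_{r_n}^{z_0}\frac{\Im L_0^n(z)}{z^{n+2}}\,dz
+O\Bigg(\frac{n^2}{z_0^{n+1}}+e^{-n^{2/5}}\sum_{h_0<H\le n}\frac{D_H(r_H)}{r_H^{n+1}}\Bigg).
\]
\end{lemma}
\proof If $H\le h_0$, then by Lemma~\ref{Lem1}(a) the function $D_H$ is real on $(0,z_0]$ and $0\le[z^{n+1}]D_H\le z_0^{-n-1}$.

Let $H>h_0$ and $r=r_H$, so that $r^a\sim1/(4H)$. Take the union of the disk $|z|\le r$, the sector $\Omega$ and its mirror image, slit it along $[r,z_0]$, and apply Cauchy's formula on the boundary. The two sides of the slit contribute
\[
\frac1\pi\int_r^{z_0}\Im D_H(z)\,z^{-n-2}\,dz .
\]
Here the lower limit may be replaced by $r_n$, because $D_H$ is real on $(0,r]$. By (\ref{eq:sum}), these integrals add up to the main term. The arcs on $|z|=z_0$ contribute $O(nz_0^{-n-1})$. It remains to bound the inner arc and the two rays.

In (\ref{eq:D}) we have
\[
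\frac{f_m}{w}=\frac1{1-U_m},\qquad U_m=\frac{\langle(2-p)L_m-pb_m\rangle}{1-p\langle L_m\rangle},
\]
and $U_m(r)<1$ by Lemma~\ref{Lem1}(a). Coefficientwise,
\[
-\ln(1-U_m)\ge U_m\ge\langle L_m-b_m\rangle\ge0 .
\]
For $m\le H-2$, the series $\langle L_m-b_m\rangle$ dominates $mx+m(m+1)wx^2$, which counts the terms $v$ and $v(\lambda.v')$ with variables $v,v'$. Hence
\[
\ln\frac{D_H(r)}{|D_H(re^{i\alpha})|}\ge\sum_{m=0}^{H-2}\Big(mr^a(1-\cos a\alpha)+m(m+1)yr^{2a+1}\big(1-\cos(2a+1)\alpha\big)\Big).
\]
For $\pi/(2a)\le|\alpha|\le\pi$, the right side is at least a positive constant times $\sqrt H$. Indeed, the first summand suffices when $a=1$. When $a=2$, the function $2-\cos2\alpha-\cos5\alpha$ has a positive minimum on this range. As $\sqrt H\ge n^{9/20}/3$, the inner arc is covered by the error term.

The same coefficientwise inequalities, together with $L_H^H\ge Hx$, give
\[
D_H(r)\ge(yr)^He^{H/8+o(H)}.
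\]
On the rays, $x$ is purely imaginary. There $S_m=\sqrt{1-4mx}+o(1)$ for both solutions, so $|\langle S_m\rangle|\ge1-o(1)$. Now $f_m/w$ equals $1/\langle S_m\rangle$ if $p=0$, and $\langle1-b_m+S_m\rangle/(2\langle S_m\rangle)$ if $p=1$. Thus $|D_H(z)|\le|w|^He^{o(H)}$. Since $H\le n$, the rays contribute at most
\[
(yr)^He^{o(H)}r^{-n-1}\le e^{-H/9}D_H(r)r^{-n-1},
\]
which is also covered by the error term. \qed

\medskip

In the rest of the section $z$ is real and $r_n\le z\le z_0$, so that $h_0\le h\le n$. Set
\[
\theta=\frac{w}{\sqrt x},\qquad \eta=\kappa\theta,\qquad c=\frac{p(a-1)y^2}{16},\qquad t=t_m=h-m .
\]
The functions $R$ and $\Phi$ are taken with this value of $\eta$. Observe that $\theta=y$ if $a=2$, while $\theta\sim y/(2\sqrt h)$ if $a=1$. This is the source of the difference between $A_n$ and $B_n$.

We rescale the complex conjugates of $L_m$ and $S_m$:
\begin{align}\label{eq:scale}
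\rho_m=\frac{1/2-\overline{L_m}}{\sqrt x},\qquad
\sigma_m=\frac{\overline{S_m}}{2\sqrt x}=\rho_m+\frac{p\theta}4-\frac{pw}2\rho_{m+1}.
\end{align}
By Lemma~\ref{Lem1}(b) we have $\sigma_m\in Q$, and (\ref{eq:rec}) becomes
\begin{align}\label{eq:rho}
\rho_m^2=t+\eta\rho_{m+1}-\frac{p\theta}2\rho_m+pw\rho_m\rho_{m+1}.
\end{align}
We shall use (\ref{eq:lin}) for two kinds of pairs: $L^n$ and its complex conjugate, at any $z$; and $L^H,L^{H-1}$, at $z=r_H$. For both kinds the averages are real, and
\begin{align}\label{eq:f}
f_m=\frac{\theta\,(\kappa+p\sqrt x\,\langle\rho_m\rangle)}{2\langle\sigma_m\rangle}.
\end{align}
The expected order of the jump is
\[
\Psi=\Psi(z):=\sqrt x\;\Phi(h-c)\left(\sqrt2\,e^{h/2-\theta^2/32}\right)^p .
\]
The following lemma gives the a priori bound, and then solves (\ref{eq:lin}) up to summable errors.

\begin{lemma}\label{Lem3}
\begin{itemize}
\item[(a)] For the solution $L^H$ and $0\le m\le H-\ln n$, we have $\rho_m=O(1+\sqrt{|t|})$.
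\item[(b)] There is a constant $T_0$ with the following property. For either kind of pair, if $t_k\ge T_0$ and $k$ lies at least $2\ln n$ below the truncation levels, then
\[
\prod_{m=0}^{k-1}f_m=\frac{\Psi}{\sqrt x\,\Phi(t_k-c)}
\exp\left(O\big(\theta t_k^{-1/2}+t_k^{3/2}h^{-1/2}\big)\right).
\]
\end{itemize}
\end{lemma}
\proof Since $\theta\le2$ and $w\le1/4$, equation (\ref{eq:rho}) implies
\[
|\rho_m|\le\theta+w|\rho_{m+1}|+\sqrt{|t|+\theta|\rho_{m+1}|}\le\sqrt{|t|}+4+\tfrac12|\rho_{m+1}| .
\]
Iterating this from $\rho_{H+1}=1/(2\sqrt x)=O(\sqrt n)$ proves (a).

For (b), let $m<k$. Since $xt\le1/4$, we have $w=O(\theta t^{-1/2})$. Part (a) and (\ref{eq:rho}) give $\rho_m^2=t+O(\theta\sqrt t)$. Moreover $\rho_m=\sigma_m+O(\theta)$ with $\sigma_m\in Q$, so $\rho_m=\sqrt t+O(\theta)$ if $T_0$ is large enough. The same holds at $m+1$ and $m+2$. We claim that
\begin{align}\label{eq:sigma}
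\sigma_m=\sqrt{t-c}\,\exp\left(\frac{\eta}{2\sqrt{t-c}}+\frac{pw^2}{8}+O(\theta t^{-3/2})\right).
\end{align}
For $p=0$ we have $\sigma_m=\rho_m$, and this is the computation which gave (\ref{eq:Rasy}). For $p=1$, write (\ref{eq:rho}) as
\[
(1-w)\rho_m^2=t+(\theta/2+w\rho_m)(\rho_{m+1}-\rho_m),\qquad \theta/2+w\rho_m=O(\theta).
\]
From $\rho_{m+1}-\rho_m=O(1)$ we get $\rho_m=\sqrt{t/(1-w)}+O(\theta t^{-1/2})$, and likewise at $m+1$. So $\rho_{m+1}-\rho_m=O(t^{-1/2})$, and a second substitution gives $\rho_m=\sqrt{t/(1-w)}+O(\theta/t)$. Using $4xh=1-w$, we obtain
\begin{align*}
\sigma_m&=\frac{1-w/2}{\sqrt{1-w}}\sqrt t+\frac\theta4+O(\theta/t)
=\sqrt t\exp\left(\frac{\theta}{4\sqrt t}-\frac{\theta^2}{32t}+\frac{w^2}8+O(\theta t^{-3/2})\right),\\
\kappa+\sqrt x\,\rho_m&=\kappa\left(1+\sqrt{t/h}+O(\theta t^{-3/2})\right).
\end{align*}
If $a=2$, the term $-\theta^2/(32t)$ accounts for the shift by $c=\theta^2/16$. If $a=1$, it is $O(\theta t^{-3/2})$. This proves (\ref{eq:sigma}).

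By (\ref{eq:Phi}) and (\ref{eq:f}), it follows that
\[
f_m=\frac{\Phi(t-c)}{\Phi(t-c-1)}\left(\big(1+\sqrt{t/h}\,\big)e^{-w^2/8}\right)^p\exp\left(O(\theta t^{-3/2})\right).
\]
In the product over $m<k$, the first factors telescope and the errors sum to $O(\theta t_k^{-1/2})$. The trapezoidal rule, with $\int_0^1\ln(1+\sqrt u)\,du=1/2$, gives
\[
\sum_{m<k}\left(\ln\big(1+\sqrt{t_m/h}\,\big)-\frac{w^2}8\right)=\frac h2+\frac{\ln2}2-\frac{\theta^2}{32}+O\big(t_k^{3/2}h^{-1/2}\big).
\]
Part (b) follows. \qed

\medskip

We still have to account for the contexts $m$ close to $h$. For $a=2$ they are described by $P$. For $a=1$ the corresponding function $P_0(\cdot,\eta)$ is explicit. It has period 1, vanishes on $[0,1/4)$, and satisfies
\[
P_0(-u,\eta)=(\eta/2)^u\sqrt{u\,\Gamma(1-u)}\qquad(0<u\le3/4).
\]

\begin{lemma}\label{Lem4}
\begin{itemize}
\item[(a)] We have $|\Im L_0^n(z)|\le\Psi(z)e^{O(\ln^3n)}$. For $h_0<H\le n$ we have $D_H(r_H)\le\Psi(r_H)e^{O(\ln^3n)}$.
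\item[(b)] Uniformly for $h_0\le h\le n/2$,
\[
\frac{\Im L_0^n}{\Psi}=\begin{cases}
(1+o(1))P_0(h,\eta)+O(\theta^{1/4})&\text{if }a=1,\\
(1+o(1))P(h-c,\eta)&\text{if }a=2.
\end{cases}
\]
\end{itemize}
\end{lemma}
\proof For (a), apply (\ref{eq:lin}) and Lemma~\ref{Lem3}(b) with $t_k\in[\ln^2n,\ln^2n+1)$. Then $L_k-\tilde L_k=O(1)$ by Lemma~\ref{Lem1}, and $1/(\sqrt x\,\Phi(t_k-c))=e^{O(\ln^3n)}$.

For (b), fix $T\ge T_0$ and choose $k$ with $t_k\in[T,T+1)$. Since $\Im L_k=\sqrt x\,\Im\rho_k$, the same two results give
\begin{align}\label{eq:match}
\frac{\Im L_0^n}{\Psi}=\frac{\Im\rho_k}{\Phi(t_k-c)}\exp\left(O(\theta T^{-1/2})+o(1)\right).
\end{align}
Lemma~\ref{Lem3}(a) holds for all $m\le h+n/4$. In particular, $\Im\rho_m=\Im\sigma_m+O(w)$ when $t$ is bounded.

Suppose $a=2$, so that $\eta\in[1/4,2]$. For bounded $t$, equations (\ref{eq:scale}) and (\ref{eq:rho}) give
\[
\sigma_m^2=t-c+\eta\sigma_{m+1}+O(w).
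\]
Take any sequence of parameters with $n\to\infty$. It has a subsequence along which $\eta$, the fractional part of $h$, and $\sigma_{\lfloor h\rfloor+j}$ for every $j\in{\mathbb Z}$, all converge. The limit is a $Q$-valued solution of the recursion in Proposition~\ref{prop2}(a) and obeys the growth bound there, so it equals $R$. By the continuity of $R$, we conclude that $\sigma_k=R(t_k-c)+o(1)$ uniformly. Now (\ref{eq:P}) and (\ref{eq:match}) yield
\[
\Im L_0^n/\Psi=P(h-c,\eta)\exp\big(O(T^{-1/2})+o(1)\big).
\]
As $T$ is arbitrary, the case $a=2$ follows.

Suppose $a=1$. Then $c=0$ and $\theta\to0$, and we take $T=T_0$. For bounded $t$ we have $\sigma_m^2=t+O(\theta)$. By (\ref{eq:Q}), $\sigma_m=\sqrt t+O(\sqrt\theta)$, with the root taken in $Q$. Hence (\ref{eq:f}) gives $f_m\sim\eta/(2\sqrt t)$ for bounded $t\ge1/4$. Let $l$ be the index with $t_l\in[-3/4,1/4)$. Applying (\ref{eq:lin}) for $k\le m<l$, we get
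\[
\frac{\Im\rho_k}{\Phi(t_k)}=(1+o(1))\,(\eta/2)^{-t_l}\sqrt{\Gamma(1+t_l)}\;\Im\rho_l .
\]
Here $\Im\rho_l=\sqrt{\max(-t_l,0)}+O(\sqrt\theta)$ and $(\eta/2)^{-t_l}=O(\theta^{-1/4})$. Substitution into (\ref{eq:match}) finishes the proof. \qed

\medskip

Both main theorems will be read off from the following estimate of the abstraction polynomial.

\begin{thm}\label{thm3}
Put $Y=\kappa y$. Let $\gamma=4e^{(1-p)/2}/Y$ if $a=1$, and $\gamma=4e^{-p}/Y^2$ if $a=2$. Let $N=N_\gamma$ and $W=n/N=\ln(\gamma N)$. The following hold uniformly for $1/2\le y\le2$. If $a=1$, then
\[
F_n(y)\sim\frac{2^{2+p/2}}{(2\pi N)^{1/4}(\ln n)^2}\left(\frac{4N}e\right)^n\exp\left(N+\frac{Y(2W-3)}4\right).
\]
If $a=2$, then
\begin{align*}
F_n(y)&\sim\frac{2^{p/2}K(Y)}{(2\pi^3N)^{1/4}\sqrt n}\left(\frac{4N}{eY^2}\right)^{pY^2/8}\left(\frac{4N}e\right)^{n/2}\\
&\qquad\times\exp\left(\frac N2+\frac{Y\sqrt N\,(W-2)}2+\frac{Y^2(W+3)}{16}\right).
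\end{align*}
\end{thm}
\proof We take $h$ as the variable of integration in Lemma~\ref{Lem2}. We have $1/z=4h+2Y$ if $a=1$, and $1/z=Y+\sqrt{4h+Y^2}$ if $a=2$. In both cases $|dz/dh|\sim z/(ah)$ and $\sqrt x\sim1/(2\sqrt h)$. Stirling's formula gives, uniformly for $h_0\le h\le n$,
\begin{align}\label{eq:I}
\Psi z^{-n-2}\left|\frac{dz}{dh}\right|\sim J(h)e^{\varphi(h)+\psi(h)},\qquad
\varphi(h)=\frac1a\left(n\ln(4h)-h\ln\frac{\gamma h}e\right),
\end{align}
where
\begin{align*}
J(h)&=\frac{2^{1+p/2}}{(2\pi)^{1/4}h^{3/4}},&
\psi(h)&=n\ln\left(1+\frac Y{2h}\right)-\frac{3Y}4&&(a=1),\\
J(h)&=\frac{2^{p/2-1}}{(2\pi)^{1/4}h^{5/4}}\left(\frac{4h}{eY^2}\right)^{pY^2/8},&
\psi(h)&=n\operatorname{arsinh}\frac Y{2\sqrt h}-Y\sqrt h&&(a=2).
\end{align*}
By the definition of $N$,
\[
e^{\varphi(N)}=\left(\frac{4N}e\right)^{n/a}e^{N/a},\qquad\varphi'(N)=0,\qquad\varphi''(N)=-\frac{W+1}{aN}.
\]

We first discard the tails. On $[h_0,n]$ we have $\varphi''=-(n+h)/(ah^2)$ and $\psi''=O(nh^{-5/2})$, so $(\varphi+\psi)''\le-1/(3n)$. Also $n\psi'(N)^2=O(\ln^3n)$. Writing $E=e^{\varphi(N)+\psi(N)}$, we deduce
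\[
e^{\varphi(h)+\psi(h)}\le E\exp\left(O(\ln^3n)-\frac{(h-N)^2}{12n}\right).
\]
By Lemma~\ref{Lem4}(a) and (\ref{eq:I}), the range $|h-N|>n^{3/5}$ and the second error term of Lemma~\ref{Lem2} contribute $O(E\exp(-n^{1/6}))$. So does the first error term, because $E=n^{(1-o(1))n/a}$.

For $h=N+u$ with $|u|\le n^{3/5}$, Taylor's formula gives
\[
J(h)e^{\varphi(h)+\psi(h)}\sim J(N)E\exp\left(\psi'(N)u-\frac{W+1}{2aN}u^2\right).
\]
This Gaussian has center and width $O(\sqrt n)$, and it varies by a factor $1+o(1)$ on each unit interval of the range. We may therefore replace the periodic factor from Lemma~\ref{Lem4}(b) by its mean value $\overline P$. If $a=2$, then $\eta=Y$ and $\overline P=K(Y)$. If $a=1$, then $\eta\sim\eta_0:=Y/(2\sqrt N)$ throughout the range, so $P_0(h,\eta)=(1+o(1))P_0(h,\eta_0)$, and
\[
\overline P=\int_0^{3/4}(\eta_0/2)^u\sqrt{u\,\Gamma(1-u)}\,du
\sim\frac{\Gamma(3/2)}{(\ln(2/\eta_0))^{3/2}}\sim\frac{\sqrt{2\pi}}{(\ln n)^{3/2}} .
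\]
The error $O(\theta^{1/4})$ in Lemma~\ref{Lem4}(b) is $o(\overline P)$. Integrating the Gaussian, we obtain
\begin{align}\label{eq:F}
F_n(y)\sim\frac{\overline P}{\pi}\,J(N)E\,\sqrt{\frac{2\pi aN}{W+1}}\,\exp\left(\frac{aN\psi'(N)^2}{2(W+1)}\right).
\end{align}

If $a=1$, then $\psi(N)=Y(2W-3)/4+o(1)$ and the last factor tends to 1. If $a=2$, then
\[
\psi(N)=\frac{Y\sqrt N\,(W-2)}2+o(1),\qquad\psi'(N)=-\frac{Y(W+2)}{4\sqrt N}+O(WN^{-3/2}),
\]
so the last exponent in (\ref{eq:F}) is $Y^2(W+3)/16+o(1)$. The stated formulas follow from $W+1\sim n/N\sim\ln n$. \qed

\medskip

\noindent{\bf Remark} A rough numerical evaluation of the limit in Proposition~\ref{prop2} gives $K(1)\approx1.75$ and $K(1/2)\approx0.83$. These values are not certified, and the proofs do not use them.

\medskip

\noindent{\bf Proof of Theorem 1} Set $y=1$ in Theorem~\ref{thm3}. Parts (a)--(d) correspond, in this order, to
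\[
(a,p,Y,\gamma)=(1,0,1,4\sqrt e),\quad(2,0,1,4),\quad(1,1,\tfrac12,8),\quad(2,1,\tfrac12,16/e).
\]
Substituting $\sqrt N\,W=n/\sqrt N$ and $e^W=\gamma N$ gives the four formulas. \qed

\medskip

\noindent{\bf Proof of Theorem 2} Put $y=e^s$ in Theorem~\ref{thm3}, and let primes denote derivatives in $s$. As $\gamma$ is proportional to $e^{-as}$,
\[
N'=\frac{aN}{W+1},\qquad W'=-\frac{aW}{W+1},\qquad Y'=Y.
\]
Define
\[
G_1=\frac1a\left(n\ln\frac{4N}e+N\right),\qquad G_2=\frac{Y\sqrt N\,(W-2)}2,\qquad G=G_1+(a-1)G_2 .
\]
Apart from $e^G$ and the continuous positive factor $K(Y)$, the factors in Theorem~\ref{thm3} have logarithmic derivative $O(\ln n)$. Hence
\[
F_n(e^s)/F_n(1)\sim e^{G(s)-G(0)}\qquad\text{if }s=o(1/\ln n).
\]
Direct differentiation gives
\begin{gather*}
G_1'=N,\qquad G_1''=\frac{aN}{W+1}\sim\frac{an}{(\ln n)^2}=v_n,\\
G_2'=\frac{Y\sqrt N}2\left(W-3-\frac1{W+1}\right),\qquad G_2''=O(W\sqrt N)=o(v_n).
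\end{gather*}
Thus $G'(0)=\mu_n+o(\sqrt{v_n})$, and $G''\sim v_n$ uniformly for $|s|\le\ln2$. For fixed real $u$, the choice $s=u/\sqrt{v_n}$ gives
\[
{\mathbb E}\exp\left(u\,\frac{X_n-\mu_n}{\sqrt{v_n}}\right)=e^{-s\mu_n}\frac{F_n(e^s)}{F_n(1)}\longrightarrow e^{u^2/2}.
\]
Convergence of moment generating functions on the real line implies convergence in distribution \cite{Cur}. It also makes every power uniformly integrable, so the moments converge. \qed

\section{Conclusion}

The jump of the generating function of $\lambda$-terms satisfies a linear recursion in the context, which can be solved up to summable errors. This gave asymptotic equivalents for closed terms and closed normal forms, with variables of size 0 or 1, and a normal limit law for the number of abstractions. In particular, $A_n^{1/n}$ and $B_n^{2/n}$ are both asymptotic to $4n/(e\ln n)$, so the lower bounds of \cite{David} and \cite{BGGJ} have the correct exponential rate.

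We do not know a closed form for $K(1)$ or $K(1/2)$. We have not proved a local limit theorem for $X_n$; a natural route would be to extend Theorem~\ref{thm3} to complex $y$. Variables of size at least 2 lead to $\theta\to\infty$ and would need a separate analysis of the nested radical.

\end{document}
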